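\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\im}{\mathrm{Im}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{R\text{-}\mathrm{Mod}}

\begin{document}

\title[Interval Decomposition over an Arbitrary Ring]{Interval Decomposition of Arbitrary Persistence Modules over an Arbitrary Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which persistence modules on a totally-ordered set admit interval decompositions, with no hypothesis on the coefficient ring or on the size of the module. On the real line the criterion is pointwise: at each index there must be a basis adapted to the incoming images and the outgoing kernels. This criterion is valid for an indexing set exactly when the set has no strictly decreasing $\omega_1$-sequence. For all other sets we give the correct criterion, which involves inverse limits. We then find exactly the rings over which the free-cokernel theorem of Luo and Henselman-Petrusek holds, extend that theorem to modules with torsion or of infinite rank, and characterize the decomposable q-tame modules over a principal ideal domain.
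\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $R$ be a nonzero ring and $I$ a totally-ordered set. A \emph{persistence module} is a functor $f:I\to\Mod$, and an \emph{interval decomposition} writes $f$ as a direct sum of modules that equal $R$ on an interval and vanish elsewhere. Such a decomposition is what gives $f$ a barcode. It can fail to exist if $R$ is not a field, or if the modules $f_a$ are not finitely generated. When $R$ is a principal ideal domain (PID), Luo and Henselman-Petrusek \cite{LH2} proved the following statement.
\begin{quote}
$(*)$\ For every $I$, a pointwise free and finitely-generated persistence module has an interval decomposition exactly when the cokernels of all its structure maps are free.
\end{quote}

In this paper, we give a criterion that assumes nothing about $R$ or $f$. Call a basis of $f_a$ \emph{adapted} if the image of each structure map into $f_a$, and the kernel of each structure map out of $f_a$, is spanned by a subset of it. No compatibility is required between bases at different indices.

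\begin{theorem}[Main result]\label{thm:main}
Suppose that $I$ contains no strictly decreasing $\omega_1$-sequence; for example, $I\subseteq\R$. Then a persistence module $f:I\to\Mod$ has an interval decomposition if and only if every $f_a$ has an adapted basis. For every other $I$, and every $R$, this equivalence fails.
\end{theorem}

The other indexing sets require extra points. Call a nonempty up-set $U\subseteq I$ \emph{long} if it has no countable coinitial subset. Form $\hat I$ by adding each long $U$ to $I$ as a new point, placed above $I\setminus U$ and below $U$, with the new points ordered by reverse inclusion. Extend $f$ to $\hat f:\hat I\to\Mod$ by $\hat f_U=\varprojlim_{x\in U}f_x$.

\begin{theorem}[Arbitrary indexing sets]\label{thm:general}
For any $I$, a persistence module $f:I\to\Mod$ has an interval decomposition if and only if
\begin{enumerate}
\item[(i)] $\hat f$ has an adapted basis at every point of $\hat I$, and
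\item[(ii)] for every long $U$ and $a\in U$, the image of $\hat f_U\to f_a$ is the intersection of the images of the maps $f_x\to f_a$, over $x\in U$ with $x\le a$.
\end{enumerate}
\end{theorem}

We prove both theorems in a form that also allows summands with any countably generated coefficient module, such as $\Z/2$. The method yields the following explicit criteria.
\begin{itemize}
\item Statement $(*)$ holds over $R$ if and only if $R$ is a Hermite ring (Theorem~\ref{thm:rings}).
\item Under the descending chain condition, a cokernel criterion holds in infinite rank, for every $R$ and $I$. A splitting criterion covers modules with torsion (Theorem~\ref{thm:dcc} and Corollary~\ref{cor:coker}).
\item We determine which q-tame modules over a PID decompose, and deduce a field-independence theorem for q-tame filtrations (Section~\ref{sec:app}).
\end{itemize}

Over a field, the theory goes back to Gabriel \cite{Gab} and Webb \cite{Webb}. Crawley-Boevey \cite{CB} decomposed modules with the descending chain condition, under a separability assumption on $I$. Botnan and Crawley-Boevey \cite{BCB} treated pointwise finite-dimensional modules on any $I$; Gan and Upegui Keagy \cite{GK} reproved this by using an adapted basis to split off one summand. Chazal, Crawley-Boevey and de Silva \cite{CCS} weakened the chain condition, and Schmahl \cite{Sch} treated semicontinuous q-tame modules. In infinite dimension, these conditions are sufficient but not necessary.

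For other rings, $(*)$ was first proved for finite $I$ and a PID in \cite{LH1}. The strongest extension of \cite{LH2} that we know is due to Upegui Keagy \cite{UK}. It says that over a commutative Noetherian ring, a pointwise finitely-generated projective module with projective cokernels is a direct sum of constant projective modules on intervals. Theorem~\ref{thm:rings} also determines exactly the rings for which this holds. The zigzag modules studied in \cite{UK} are not considered here.

Without finiteness, two difficulties arise. First, \emph{independent summands with the correct intervals need not span}. If $e_n$ generates the $n$th summand of $\bigoplus_{n\ge1}R_{[0,1/n)}$, then the elements $e_n-e_{n+1}$ generate everything at each positive index, but not at $0$. Second, \emph{an inverse system of surjections can have limit zero} \cite{HS}, so a vector need not extend backwards along its whole interval.

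Our proof uses the functorial filtration of \cite{CB}. For countably generated modules we add one index at a time, adapting the incremental extension of \cite{LH2}. We reach larger modules by a closure argument in the style of Kaplansky \cite{Kap} and an induction on cardinality. Theorem~\ref{thm:main} can be viewed as an analogue of Kulikov's criterion for direct sums of cyclic $p$-groups \cite[\S17]{Fuchs}.

\section{\textbf{Background and notation}}\label{sec:background}

\subsection{Persistence modules}

Rings have an identity and need not be commutative. Modules are left modules, and ``countable'' includes finite. We write $f(a\le b):f_a\to f_b$ for the structure maps, and $\im[a,b]\subseteq f_b$ and $\Ker[a,b]\subseteq f_a$ for their images and kernels.

An \emph{interval} is a nonempty convex subset $J\subseteq I$. We write $y>J$ if $y$ exceeds every point of $J$. A subset $C\subseteq J$ is \emph{coinitial} if every point of $J$ is greater than or equal to some point of $C$. If $C$ can be chosen countable, $J$ has \emph{countable coinitiality}.

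\begin{definition}
For a module $A$, let $A_J$ be the persistence module equal to $A$ on $J$, with identity maps, and zero elsewhere. An \emph{interval module} is one isomorphic to some $R_J$. A \emph{bar} is one isomorphic to some $A_J$ with $A$ nonzero and countably generated. A \emph{bar decomposition} is a direct-sum decomposition into bars.
\end{definition}

We will use Kaplansky's theorem \cite[Theorem 1]{Kap}: a direct summand of a direct sum of countably generated modules is again such a direct sum. In particular, $A_J$ has a bar decomposition whenever $A$ is projective.

\begin{definition}
A \emph{frame} for $f$ at $a$ is a direct-sum decomposition of $f_a$ into nonzero countably generated submodules, its \emph{members}, such that each $\im[x,a]$ and each $\Ker[a,y]$ is a sum of members. The \emph{lifespan} of a member $A$ is the interval
\[
J(A)=\{x\le a: A\subseteq \im[x,a]\}\cup\{y\ge a: A\not\subseteq\Ker[a,y]\}.
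\]
\end{definition}

An adapted basis gives a frame with members isomorphic to $R$. For any frame at $a$ and any $x\le a\le y$,
\begin{equation}\label{eq:imker}
\im[x,a]=\bigoplus_{x\in J(A)}A,\qquad \Ker[a,y]=\bigoplus_{y\notin J(A)}A.
\end{equation}

\subsection{The functorial filtration}

For intervals $K,J$ with a common point, write $K\preceq J$ if no point of $J$ lies below all of $K$ and no point of $K$ lies above all of $J$. This partially orders the intervals through a given point. For $a\in J$, define
\[
F^J_a=\bigcap_{x\in J,\ x\le a}\im[x,a]\ \cap\ \bigcap_{y>J}\Ker[a,y],\qquad
F^{\prec J}_a=\sum_{a\in K\prec J}F^K_a,\qquad Q^J_a=F^J_a/F^{\prec J}_a .
\]
Given a frame at $a$, equation \eqref{eq:imker} gives
\begin{equation}\label{eq:F}
F^J_a=\bigoplus_{J(A)\preceq J}A,\qquad F^{\prec J}_a=\bigoplus_{J(A)\prec J}A,\qquad Q^J_a\cong\bigoplus_{J(A)=J}A.
\end{equation}

\medskip
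\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule}{In the next three lemmas, $f$ has a frame at every index.}}
\medskip

\begin{lemma}\label{lem:transport}
If $a\le b$ lie in $J$, then $f(a\le b)$ restricts to a split surjection $F^J_a\to F^J_b$ and induces an isomorphism $Q^J_a\to Q^J_b$. In particular, whether $J$ is a lifespan depends neither on the point of $J$ nor on the frame chosen there.
\end{lemma}

\begin{proof}
By definition, $F^J_a$ maps into $F^J_b$. Let $w\in F^J_b$. Since $a\in J$, we can write $w=f(a\le b)v$, with $v$ in the sum of the members $A$ at $a$ for which $b\in J(A)$. For $x\in J$ with $x\le a$, we have $w\in\im[x,b]$, so $v\in\im[x,a]+\Ker[a,b]$. By \eqref{eq:imker}, this forces $v\in\im[x,a]$. Also $v\in\Ker[a,y]$ for $y>J$. Thus $v\in F^J_a$, which proves surjectivity.

The kernel is the sum of the members with $J(A)\preceq J$ and $b\notin J(A)$. It is therefore a direct summand, and it lies in $F^{\prec J}_a$. Finally, let $K\prec J$. If $b\in K$, then $a\in K$ and $F^K_a$ maps onto $F^K_b$. If $a\in K$ and $b\notin K$, then $F^K_a$ maps to zero. So $F^{\prec J}_a$ maps onto $F^{\prec J}_b$.
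\end{proof}

\begin{lemma}\label{lem:lift}
If $J$ has countable coinitiality and $a\in J$, then every homomorphism $A\to F^J_a$ is the component at $a$ of a morphism $A_J\to f$.
\end{lemma}

\begin{proof}
Take a coinitial sequence $a=a_0\ge a_1\ge\cdots$ in $J$. Lift the homomorphism successively through the split surjections $F^J_{a_{n+1}}\to F^J_{a_n}$, and push the lifts forward to the other points of $J$. The result is a morphism because $F^J_{a_n}\subseteq\Ker[a_n,y]$ for $y>J$.
\end{proof}

\begin{lemma}\label{lem:leading}
Let $\mathcal J$ be a set of lifespans. For each $J\in\mathcal J$, fix $s(J)\in J$, and let $A^J$ be the sum of the members with lifespan $J$ in a frame at $s(J)$. Suppose that $\phi^J:(A^J)_J\to f$ is a morphism whose component at $s(J)$ is the inclusion. Let $g$ be the image of $\phi=\sum\phi^J:\bigoplus_J(A^J)_J\to f$. Then:
\begin{enumerate}
\item[(a)] $F^J_b=\phi^J_b(A^J)\oplus F^{\prec J}_b$ whenever $b\in J\in\mathcal J$;
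\item[(b)] $\phi$ is injective, so $g$ has a bar decomposition;
\item[(c)] $g_b\cap\im[a,b]=f(a\le b)g_a$ for all $a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\phi^J_b$ takes values in $F^J_b$. The induced map $A^J\to Q^J_b$ is an isomorphism for $b=s(J)$, hence for all $b\in J$ by Lemma~\ref{lem:transport}. This gives (a).

Consider a nonempty finite sum $v=\sum\phi^J_b(v_J)$ with all $v_J\ne0$, and fix a frame at $b$. Let $J$ be maximal among the intervals in the sum. Then $\phi^J_b(v_J)$ has a nonzero component in some member with lifespan $J$, and by \eqref{eq:F} no other term does. So $v$ has such a component, which proves (b).

If some interval in the sum omits $a\le b$, then so does a maximal one, and $v\notin\im[a,b]$ by \eqref{eq:imker}. Hence $v\in\im[a,b]$ implies $v=f(a\le b)\sum\phi^J_a(v_J)$, which proves (c).
\end{proof}

\section{\textbf{Necessity}}\label{sec:necessity}

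\begin{theorem}\label{thm:nec}
If $f$ has a bar decomposition, then $\hat f$ has a frame at every point of $\hat I$, and condition {\rm(ii)} holds. If $f$ has an interval decomposition, then {\rm(i)} holds as well.
\end{theorem}

\begin{proof}
Write $f=\bigoplus_i (A_i)_{J_i}$. Let $U$ be long and let $(v_x)_{x\in U}\in\hat f_U$. The finite set of $i$ for which $v_x$ has a nonzero $i$th component can only grow as $x$ decreases. Its size is bounded, because every countable subset of $U$ has a lower bound in $U$. So this set is eventually constant.

It follows that $\hat f_U$ is the direct sum of those $A_i$ for which $J_i\cap U$ is coinitial in $U$. Thus $\hat f=\bigoplus_i(A_i)_{\hat J_i}$, where $\hat J_i$ is the interval obtained by adding all such $U$ to $J_i$. The summands give a frame at each point, and an adapted basis if every $A_i$ is $R$. Both submodules in (ii) equal the sum of the $A_i$ with $J_i\supseteq\{x\in U:x\le a\}$.
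\end{proof}

\section{\textbf{Sufficiency}}\label{sec:suff}

\begin{theorem}\label{thm:suff}
If $\hat f$ has a frame at every point of $\hat I$ and {\rm(ii)} holds, then $f$ has a bar decomposition. If {\rm(i)} and {\rm(ii)} hold, then $f$ has an interval decomposition.
\end{theorem}

\begin{proof}
We combine two results proved below. By Lemma~\ref{lem:short}, every lifespan of $\hat f$ has countable coinitiality. By Theorem~\ref{thm:framed}, $\hat f$ therefore has a bar decomposition. The bars on a given interval $J$ sum to a copy of $(Q^J_a)_J$, for any $a\in J$. Under (i), $Q^J_a$ is free by \eqref{eq:F}, so this sum has an interval decomposition. Now restrict to $I$.
\end{proof}

Theorems~\ref{thm:nec} and~\ref{thm:suff} prove Theorem~\ref{thm:general}. If $I$ has a long up-set, transfinite recursion produces a strictly decreasing $\omega_1$-sequence in it. So under the hypothesis of Theorem~\ref{thm:main} we have $\hat I=I$, and the equivalence there follows. The last assertion of Theorem~\ref{thm:main} is proved in Appendix~\ref{app}.

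\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule}{In this section, a persistence module is called \emph{framed} if it has a frame at every index and each of its lifespans has countable coinitiality.}}

\subsection{Reduction to framed modules}

\begin{lemma}\label{lem:short}
If $\hat f$ has a frame at every point and {\rm(ii)} holds, then $\hat f$ is framed.
\end{lemma}

\begin{proof}
Let $J\subseteq\hat I$ be a lifespan with no least element. For any $p<q$ in $\hat I$, the interval $[p,q]$ meets $I$. So $J\cap I$ is coinitial in $J$. Let $U$ be the up-set of $I$ generated by $J\cap I$. If $U$ is not long, then $J$ has countable coinitiality.

Suppose that $U$ is long. Choose $a\in J\cap I$ and, by Lemma~\ref{lem:transport}, a member $A$ at $a$ with lifespan $J$. Then $A\subseteq\im[x,a]$ for all $x\in U$ with $x\le a$. By (ii), $A\subseteq\im[U,a]$, so $U\in J$. This is impossible, since the point $U$ lies strictly below the coinitial set $J\cap I$.
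\end{proof}

\subsection{Countably generated modules}

\begin{lemma}\label{lem:countable}
A framed module generated by countably many elements has a bar decomposition.
\end{lemma}

\begin{proof}
Let $s_0,s_1,\dots$ be distinct indices such that the modules $f_{s_n}$ generate $f$, and fix a frame at each. Let $\mathcal J$ be the set of lifespans that contain some $s_n$, and let $s(J)$ be the first $s_n$ in this list that lies in $J$. Lemma~\ref{lem:lift} provides morphisms $\phi^J$ as in Lemma~\ref{lem:leading}. It suffices to show, by induction on $n$, that their image $g$ satisfies $g_a=f_a$ for $a=s_n$.

Among $s_0,\dots,s_{n-1}$, let $\ell$ be the greatest point below $a$ and $u$ the least point above $a$. If either does not exist, omit the step that mentions it. Let $v\in f_a$. By induction and Lemma~\ref{lem:leading}(c), $f(a\le u)v\in f(a\le u)g_a$. After subtracting an element of $g_a$, we may assume that $v\in\Ker[a,u]$. Then $v$ lies in a sum of members $A$ with $u\notin J(A)$.

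If $\ell\in J(A)$, then $A\subseteq\im[\ell,a]\subseteq g_a$ by induction. Otherwise $J(A)$ contains none of $s_0,\dots,s_{n-1}$. Then $s(J(A))=a$, and $A\subseteq g_a$ by construction.
\end{proof}

\subsection{Aligned submodules}

\begin{definition}
A submodule $g$ of a framed module $f$ is \emph{aligned} if
\begin{enumerate}
\item[(A1)] for each $a$, the module $g_a$ is a sum of members of some frame for $f$ at $a$;
\item[(A2)] $g_b\cap\im[a,b]=f(a\le b)g_a$ for all $a\le b$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:aligned}
Let $g$ be aligned in $f$, and put $h=f/g$. For any frame as in {\rm(A1)}, the members inside $g_a$ form a frame for $g$, and the others project to a frame for $h$, with unchanged lifespans. In particular, $g$ and $h$ are framed. If $h$ has a bar decomposition, then $g$ is a direct summand of $f$.
\end{lemma}

\begin{proof}
By (A2), the images and kernels of $g$ at $a$ are the intersections of those of $f$ with $g_a$. Also by (A2), the preimage of $g_y$ in $f_a$ is $g_a+\Ker[a,y]$. So the images and kernels of $h$ at $a$ are the projections of those of $f$. This proves the claims about frames. By \eqref{eq:F}, we obtain split exact sequences
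\[
0\to F^J_a(g)\to F^J_a(f)\to F^J_a(h)\to0 .
\]

For the last claim, it suffices to lift to $f$ the inclusion $\psi:A_J\to h$ of each bar in the decomposition. Here $J$ is a lifespan, so it has a coinitial sequence $a_0\ge a_1\ge\cdots$. We construct compatible lifts $\phi_n:A\to F^J_{a_n}(f)$ of $\psi_{a_n}$, starting from any lift $\phi_0$.

Given $\phi_n$, take any lift $\phi':A\to F^J_{a_{n+1}}(f)$ of $\psi_{a_{n+1}}$. The difference $\phi_n-f(a_{n+1}\le a_n)\phi'$ takes values in $F^J_{a_n}(g)$. By Lemma~\ref{lem:transport} applied to $g$, it lifts to a map $\delta:A\to F^J_{a_{n+1}}(g)$. Put $\phi_{n+1}=\phi'+\delta$. Pushing the $\phi_n$ forward gives the required morphism $A_J\to f$.
\end{proof}

The next lemma obtains alignment at every index from conditions on a subset of indices.

\begin{lemma}\label{lem:closed}
Let $f$ be framed and $S\subseteq I$. For each $s\in S$, fix a frame at $s$ and a sum $Y_s$ of some of its members. Suppose that
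\begin{enumerate}
\item[(C1)] $Y_t\cap\im[s,t]=f(s\le t)Y_s$ for all $s\le t$ in $S$;
\item[(C2)] $S\cap J(A)$ is coinitial in $J(A)$ for every member $A\subseteq Y_s$.
\end{enumerate}
Then the submodule $g$ generated by the $Y_s$ is aligned, and $g_s=Y_s$ for $s\in S$.
\end{lemma}

\begin{proof}
By (C1), $g_a$ is the increasing union of the modules $f(s\le a)Y_s$, over $s\in S$ with $s\le a$. In particular, $g_s=Y_s$.

\emph{Proof of} (A2). Let $v\in g_b\cap\im[a,b]$. Write $v=f(s\le b)w$ with $w\in Y_s$. If $s\le a$, we are done, so let $a<s$. We may discard the components of $w$ that lie in $\Ker[s,b]$. Since $w\in\im[a,s]+\Ker[s,b]$, each remaining component lies in a member $A\subseteq Y_s$ with $a\in J(A)$. By (C2), there is a point $c\in S\cap J(A)$ with $c\le a$. By (C1), $A\subseteq f(c\le s)Y_c\subseteq f(a\le s)g_a$. Hence $v\in f(a\le b)g_a$.

\emph{Proof of} (A1). We may assume that $a\notin S$. Choose a strictly increasing cofinal family $(t_\beta)_{\beta<\delta}$ in $\{s\in S:s<a\}$, indexed by an ordinal. Put $t_\delta=a$, and fix any frame at $a$. Call the image in $f_a$ of a member at $t_\beta$ a \emph{piece of stage $\beta$} if the lifespan of that member contains $a$ but no $t_\gamma$ with $\gamma<\beta$.

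Let $M_\beta=\im[t_\beta,a]$ and $M_{<\beta}=\sum_{\gamma<\beta}M_\gamma$. By \eqref{eq:imker} at $t_\beta$, the module $M_\beta$ is the direct sum of $M_{<\beta}$ and the pieces of stage $\beta$. By transfinite induction, $f_a=M_\delta$ is the direct sum of all the pieces. We check that each of the following is a sum of pieces.
\begin{itemize}
\item $\im[x,a]$. Let $\beta$ be least with $x\le t_\beta$. By \eqref{eq:imker} at $t_\beta$, this image is the sum of $M_{<\beta}$ and some pieces of stage $\beta$.
\item $\Ker[a,y]$. The module $M_\beta\cap\Ker[a,y]$ is the sum of the images of the members at $t_\beta$ whose lifespans omit $y$. Each such image is zero, is a piece, or lies in $M_\gamma\cap\Ker[a,y]$ for some $\gamma<\beta$. Now induct on $\beta\le\delta$.
\item $g_a$. For $\beta<\delta$, the image of a member $A\subseteq Y_{t_\beta}$ is zero, is a piece, or, by (C1), lies in $f(t_\gamma\le a)Y_{t_\gamma}$ for some $\gamma<\beta$. By induction, each $f(t_\beta\le a)Y_{t_\beta}$ is a sum of pieces, and $g_a$ is the union of these modules.
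\end{itemize}
So the pieces form a frame as required by (A1).
\end{proof}

\subsection{Induction on cardinality}

\begin{theorem}\label{thm:framed}
Every framed persistence module has a bar decomposition.
\end{theorem}

\begin{proof}
We induct on the least cardinality $\kappa$ of a set of elements generating $f$. By Lemma~\ref{lem:countable}, we may assume that $\kappa$ is uncountable. Fix generators $(v_\alpha)_{\alpha<\kappa}$, a frame at every index, and a countable coinitial set $C(A)\subseteq J(A)$ for every member $A$. Let $\Lambda$ be the disjoint union of the sets of members of these frames.

For $Z\subseteq I\sqcup\Lambda$, put $S=Z\cap I$, and let $Y_s$ be the sum of the members at $s$ that belong to $Z$. Call $Z$ \emph{closed} if the following hold for every member $A\in Z$, where $t$ denotes the index of its frame:
\begin{itemize}
\item $t\in S$ and $C(A)\subseteq S$;
\item $f(t\le s)A\subseteq Y_s$ for all $s\in S$ with $s\ge t$;
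\item $A\subseteq f(s\le t)Y_s$ for all $s\in S\cap J(A)$ with $s\le t$.
\end{itemize}
A closed set satisfies (C1) and (C2), and the union of a chain of closed sets is closed. Since $A$ is countably generated, the requirement attached to one $A$, or to one pair $(A,s)$, can be met by adding countably many elements to $Z$. Repeating this $\omega$ times shows that any $Z$ lies in a closed set of cardinality at most $|Z|+\aleph_0$.

We can therefore build an increasing chain $(Z_\alpha)_{\alpha\le\kappa}$ of closed sets, continuous at limit ordinals, with $Z_0=\emptyset$ and $|Z_\alpha|\le|\alpha|+\aleph_0$, such that $Z_{\alpha+1}$ contains the members in which $v_\alpha$ has a nonzero component. Let $g^\alpha$ be the submodule generated by the members in $Z_\alpha$. These submodules form a continuous chain from $0$ to $f$.

Fix $\alpha<\kappa$. By Lemmas~\ref{lem:closed} and~\ref{lem:aligned}, $g^{\alpha+1}$ is framed. Moreover, at each index in $Z_{\alpha+1}$, the members belonging to $Z_{\alpha+1}$ form a frame for $g^{\alpha+1}$ with unchanged lifespans. So $Z_\alpha$ still satisfies (C1) and (C2) inside $g^{\alpha+1}$, and $g^\alpha$ is aligned in $g^{\alpha+1}$.

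The quotient $g^{\alpha+1}/g^\alpha$ is thus framed, and it is generated by fewer than $\kappa$ elements. By induction it has a bar decomposition. Lemma~\ref{lem:aligned} then gives $g^{\alpha+1}=g^\alpha\oplus h^\alpha$, with $h^\alpha$ a direct sum of bars. Hence $f=\bigoplus_{\alpha<\kappa}h^\alpha$.
\end{proof}

\section{\textbf{Splitting and cokernel criteria}}\label{sec:coker}

We say that a homomorphism \emph{splits} if its kernel and image are direct summands. This holds whenever its target and cokernel are projective.

\subsection{Constructing frames}

\begin{lemma}\label{lem:chains}
Let $(V_i)_{i\le\mu}$ be a continuous increasing chain of submodules from $0$ to $M$, indexed by an ordinal. Let $\mathcal K$ be a chain of submodules of $M$ that contains $0$ and $M$ and is closed under unions. Suppose that, for every $i<\mu$,
\begin{enumerate}
\item[(a)] $\{V_{i+1}\cap K:K\in\mathcal K\}$ is well-ordered by inclusion;
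\item[(b)] $V_i\cap K$ and $V_i+(V_{i+1}\cap K)$ are direct summands of $V_{i+1}$ for all $K\in\mathcal K$.
\end{enumerate}
Then $M=\bigoplus A_{ij}$, where every $V_i$ and every $K\in\mathcal K$ is a sum of some of the $A_{ij}$. Each $A_{ij}$ is a complement of $V_i+(V_{i+1}\cap K)$ in $V_i+(V_{i+1}\cap K')$, for some $K\subseteq K'$ in $\mathcal K$.
\end{lemma}

\begin{proof}
Fix $i$, and list the modules in (a) as a continuous chain $(L_j)$ from $0$ to $V_{i+1}$. Put $W_j=V_i+L_j$. By (b), we can write $L_{j+1}=(V_i\cap L_{j+1})\oplus C$. Then $W_{j+1}=V_i\oplus C$ and $W_j=V_i\oplus(W_j\cap C)$. Since $W_j$ is a direct summand of $V_{i+1}$, so is $W_j\cap C$. Hence $W_j\cap C$ has a complement $A_{ij}$ in $C$.

We now have $W_{j+1}=W_j\oplus A_{ij}$ and $A_{ij}\subseteq L_{j+1}$. By transfinite induction, $W_j=V_i\oplus\bigoplus_{j'<j}A_{ij'}$, and each $V_i$ is the direct sum of the $A_{i'j}$ with $i'<i$. If $V_{i+1}\cap K=L_j$, the modular law gives
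\[
V_{i+1}\cap K=(V_i\cap K)\oplus\bigoplus_{j'<j}A_{ij'} .
\]
Induction on $i$ shows that $K$ is a sum of some of the $A_{ij}$.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that all structure maps of $f$ split, and let $x\le x'\le a\le y$. Put $V=\im[x,a]$, $V'=\im[x',a]$ and $K=\Ker[a,y]$. Then $V\cap K$ and $V+(V'\cap K)$ are direct summands of $f_a$.
\end{lemma}

\begin{proof}
If $\theta$ splits, then it maps direct summands containing $\ker\theta$ to direct summands. Likewise, the preimage of a direct summand contained in the image of $\theta$ is a direct summand. Now use the identities
\[
V\cap K=f(x\le a)\Ker[x,y],\qquad V+(V'\cap K)=f(x'\le a)\bigl(f(x'\le y)^{-1}\im[x,y]\bigr).\qedhere
\]
\end{proof}

\subsection{The descending chain condition}

Following \cite{CB}, we say that $f$ satisfies the \emph{descending chain condition} (DCC) if, for each $a$, the families $\{\im[x,a]\}_x$ and $\{\Ker[a,y]\}_y$ are well-ordered by inclusion. This is automatic if $I$ is well-ordered. For a down-set $D\subseteq I$, put $f(D)=\varinjlim_{x\in D}f_x$, so that $f(\emptyset)=0$.

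\begin{theorem}\label{thm:dcc}
Let $R$ and $I$ be arbitrary. Suppose that $f$ satisfies the DCC and that each $f_a$ is a direct sum of countably generated modules. Then $f$ has a bar decomposition if and only if $f(D)\to f(E)$ splits for all down-sets $D\subseteq E$. If there are only finitely many images and kernels at each index, it suffices that the structure maps of $f$ split.
\end{theorem}

\begin{proof}
If $f$ is a direct sum of bars, then $f(D)\to f(E)$ is a direct sum of identity maps and zero maps, so it splits.

Conversely, regard $D\mapsto f(D)$ as a persistence module on the chain of down-sets, and add a greatest index with value $0$. At the index corresponding to $a$, its images are the unions of images of $f$. Its kernels are the unions of kernels of $f$, together with $f_a$. Both chains are well-ordered. Lemmas~\ref{lem:split} and~\ref{lem:chains}, followed by Kaplansky's theorem, give a frame for $f$ at $a$. If the two chains are finite, no new unions arise, and we may instead use $f$ itself, extended by $0$ at both ends.

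Next we construct $\phi^J$, as in Lemma~\ref{lem:leading}, for every lifespan $J$. By Lemma~\ref{lem:lift}, we may assume that $J$ does not have countable coinitiality. We claim that, for some $s\in J$, the surjections $F^J_x\to F^J_s$ are injective for all $x\le s$ in $J$. If not, there are $s_0>s_1>\cdots$ in $J$ such that no map $F^J_{s_{n+1}}\to F^J_{s_n}$ is injective. Choose $r\in J$ below all the $s_n$. By Lemma~\ref{lem:transport}, the modules $F^J_r\cap\Ker[r,s_n]$ strictly decrease, contrary to the DCC. This proves the claim. Take $s(J)=s$, and define $\phi^J$ by the inverse isomorphisms below $s$ and by pushing forward above $s$.

Finally, the lifespans through a point $b$ admit no infinite strictly $\prec$-decreasing sequence. Indeed, in such a sequence the left end or the right end moves infinitely often, and \eqref{eq:imker} then contradicts the DCC. By well-founded induction and Lemma~\ref{lem:leading}(a), $F^J_b\subseteq g_b$ for every lifespan $J\ni b$. Hence $g=f$, and Lemma~\ref{lem:leading}(b) applies.
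\end{proof}

An infinite chain of direct summands of a module yields both a strictly ascending and a strictly descending sequence of direct summands, by passing to nested complements. We use this fact twice below.

\begin{cor}\label{cor:coker}
Let $R$ and $I$ be arbitrary.
\begin{enumerate}
\item A module $f$ with the DCC is a direct sum of modules $A_J$ with $A$ projective if and only if $\coker(f(D)\to f(E))$ is projective for all down-sets $D\subseteq E$.
\item A pointwise finitely-generated module has a bar decomposition if and only if its structure maps split and it has finitely many images and kernels at each index. If $R$ is left Noetherian, the first condition implies the second.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), necessity is clear. For sufficiency, taking $D=\emptyset$ shows that each $f(E)$ is projective, so all the maps split and Theorem~\ref{thm:dcc} applies. The coefficient modules are direct summands of the $f_a$, hence projective.

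In (2), only finitely many bars of a decomposition can be nonzero at a given index, which gives necessity. Sufficiency is Theorem~\ref{thm:dcc}. For the last claim, a Noetherian module has no infinite chain of direct summands.
\end{proof}

\begin{remark}
The colimits in (1) cannot be omitted. Let $f_n$, for $n\ge0$, be the abelian group with generators $e_0,e_1,\dots$ and relations $e_m=(m+1)e_{m+1}$ for $m<n$. These groups are free, the natural maps between them are surjective, and the DCC holds. But the colimit is $\mathbb Q$, so there is no interval decomposition.
\end{remark}

\subsection{The exact classes of rings}

A ring is \emph{Hermite} if it has invariant basis number and every finitely-generated stably free module is free. Examples include Dedekind domains, B\'ezout domains and local rings.

\begin{theorem}\label{thm:rings}
Let $R$ be a nonzero ring.
\begin{enumerate}
\item Statement $(*)$ holds over $R$ if and only if $R$ is Hermite.
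\item The following are equivalent: {\rm(a)} for every $I$, each pointwise finitely-generated projective module with projective cokernels has a bar decomposition; {\rm(b)} no $R^n$ has an infinite chain of direct summands.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) Corollary~\ref{cor:coker}(2) shows that (b) implies (a). If (b) fails, there are direct summands $P_0\supsetneq P_1\supsetneq\cdots$ of some $R^n$. The module $\cdots\hookrightarrow P_1\hookrightarrow P_0$ has projective cokernels and infinitely many images in $P_0$, so (a) fails.

(1) Over any ring, a direct sum of interval modules has free kernels and cokernels. Let $R$ be Hermite. Then the kernel of a surjection between finitely-generated free modules is free, and ranks add. Let $f$ be pointwise free and finitely-generated with free cokernels, and extend it by $0$ at both ends. Its images and kernels are free direct summands, and rank strictly increases along proper inclusions among them. So there are finitely many at each index, and Theorem~\ref{thm:dcc} gives a bar decomposition.

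By \eqref{eq:F}, it remains to show that the modules $A_{ij}$ of Lemma~\ref{lem:chains} are free. In the notation of Lemma~\ref{lem:split}, we identify three successive kernels of surjections:
\begin{align*}
f_a/(V+K)&\cong\ker\bigl(\coker f(x\le y)\to\coker f(a\le y)\bigr),\\
V'/(V+(V'\cap K))&\cong\ker\bigl(f_a/(V+K)\to f_a/(V'+K)\bigr),\\
A_{ij}&\cong\ker\bigl(V'/(V+(V'\cap K))\to V'/(V+(V'\cap K'))\bigr).
\end{align*}
Each is free in turn, so $(*)$ holds.

Conversely, assume $(*)$. A finitely-generated stably free module is the kernel of a surjection $R^n\to R^m$. Applying $(*)$ to this two-term persistence module shows that the kernel is free. If $R^n\cong R^n\oplus R^k$ with $k>0$, let $\theta:R^n\to R^n$ be the inclusion of the first summand. The module $\cdots\xrightarrow{\theta}R^n\xrightarrow{\theta}R^n$ has free cokernels and infinitely many images in its last term. This contradicts $(*)$ and Corollary~\ref{cor:coker}(2).
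\end{proof}

\section{\textbf{Application: q-tame modules and field choice in persistent homology}}\label{sec:app}

Let $R$ be a PID. A module $f:\R\to\Mod$ is \emph{q-tame} if $\im[a,b]$ is finitely generated whenever $a<b$. Such modules need not satisfy the DCC. Put
\[
N_a=\bigcup_{x<a}\im[x,a],\qquad K_a=\bigcap_{y>a}\Ker[a,y].
\]

\begin{theorem}\label{thm:qtame}
A q-tame module $f$ has an interval decomposition if and only if the following hold for every $a$.
\begin{enumerate}
\item $f_a$ and the cokernels of all structure maps into $f_a$ are torsion-free.
\item $K_a/(N_a\cap K_a)$ is free, and $f_a/(N_a+K_a)$ is countably generated.
\item For $p=0$ and for every prime $p\in R$,
\[
\bigcap_{y>a}\bigl(N_a+\Ker[a,y]+pf_a\bigr)=N_a+K_a+pf_a .
\]
\end{enumerate}
In particular, if $N_a=f_a$ for all $a$, then {\rm(1)} alone is necessary and sufficient.
\end{theorem}

\begin{proof}
Suppose that $f$ decomposes. In the resulting basis of $f_a$, the modules $N_a$, $K_a$ and $\Ker[a,y]$ are spanned by subsets. This gives (1), (3) and the freeness in (2). Only finitely many intervals contain both $a$ and $a+1/n$, which gives the rest of (2).

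For the converse, by Theorem~\ref{thm:main} it suffices to find an adapted basis of $f_a$. Write $N=N_a$ and $K=K_a$. Call a submodule \emph{pure} if the quotient is torsion-free. In a finitely-generated free module, pure submodules are direct summands, and chains of them are finite.

\emph{Step 1: a basis of $N$.} For $x<a$, the module $\im[x,a]$ is finitely generated, free, and pure in $f_a$. So these images, with $0$ and $N$, form a continuous chain $(V_i)_{i\le\mu}$ with $\mu\le\omega$, in which each $V_{i+1}$ is finitely generated. Each $\Ker[a,y]$ is pure in $f_a$. So is $V_i+\Ker[a,y]$ for $i<\mu$, because the quotient embeds in $f_y$ or in the cokernel of a structure map. Intersecting these modules with $V_{i+1}$ verifies the hypotheses of Lemma~\ref{lem:chains} for the chain formed by $N$ and the unions of the modules $N\cap\Ker[a,y]$. We obtain a basis of $N$ whose subsets span every $\im[x,a]$ with $x<a$ and every $N\cap\Ker[a,y]$.

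\emph{Step 2: a basis of $G=f_a/(N+K)$.} For $y>a$, let $G_y$ be the image of $\Ker[a,y]$ in $G$, and put $G_\infty=G$. Since $\im[a,y]$ is Noetherian, $f(a\le y)N=\im[x,y]$ for some $x<a$. So $G/G_y\cong\im[a,y]/\im[x,y]$ is finitely generated and free. Condition (3) says that $\bigcap_y(G_y+pG)=pG$.

Let $w_1,w_2,\dots$ generate $G$. We construct $\infty=y_0>y_1>\cdots$ tending to $a$, and decompositions $G_{y_{n-1}}=C_n\oplus G_{y_n}$, with $w_n\in C_1\oplus\dots\oplus C_n$. At stage $n$, let $w$ be the component of $w_n$ in $G_{y_{n-1}}$. If $w=0$, any choice will do.

Otherwise $w$ has nonzero image in some free module $G/G_y$. Hence $w$ is a multiple of an element $w'$ that is divisible by no prime in $G$, and $w'\in G_{y_{n-1}}$ by purity. The image of $w'$ in $G/G_y$ is divisible by only finitely many primes. By (3), its image in $G/G_{y_n}$ is divisible by none, once $y_n$ is close enough to $a$. That image then belongs to a basis of $G_{y_{n-1}}/G_{y_n}$. Lifting this basis gives a complement $C_n$ containing $w'$.

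Thus $G=\bigoplus_n C_n$, and $G_y=(C_n\cap G_y)\oplus\bigoplus_{m>n}C_m$ for $y_n\le y\le y_{n-1}$. The modules $C_n\cap G_y$ form a finite chain of direct summands of $C_n$. So $G$ has a basis, contained in $\bigcup_n C_n$, whose subsets span every $G_y$.

\emph{Step 3: lifting.} A basis element $e\in C_n$ lies in $G_y$ only if $y>y_n$. There are finitely many kernels $\Ker[a,y]$ with $y>y_n$, since they correspond to pure submodules of $\im[a,y_n]$. So $e$ has a lift to $f_a$ that lies in $\Ker[a,y]$ whenever $e\in G_y$. Take these lifts, lifts to $K$ of a basis of $K/(N\cap K)$, and the basis from Step 1. Together they form a basis of $f_a$.

For $y>a$, subtracting a combination of the lifts that lie in $\Ker[a,y]$ carries any element of $\Ker[a,y]$ into $N\cap\Ker[a,y]$. So the basis is adapted.
\end{proof}

Now let $(X_a)_{a\in\R}$ be a filtration of topological spaces. Call it \emph{tame in degree $n$} if $f=H_n(X;\Z)$ is q-tame and $N_a=f_a$ for all $a$. For example, the open sublevel sets $\{\varphi<a\}$ of any continuous function $\varphi$ on a compact polyhedron are tame in every degree. Indeed, each inclusion between two levels factors through a finite complex, and each cycle has compact support.

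The next result carries the field-independence theorems of \cite{OY,LH2} over to homology groups that need not be finitely generated.

\begin{theorem}\label{thm:field}
Let $X$ be tame in degree $n$, and suppose that $H_{n-1}(X_a;\Z)$ and $H_n(X_a;\Z)$ are torsion-free for all $a$. Then $H_n(X;\mathbb F)$ has a barcode for every field $\mathbb F$, and the following are equivalent.
\begin{enumerate}
\item $H_n(X;\Z)$ has an interval decomposition.
\item Every map $H_n(X_a;\Z)\to H_n(X_b;\Z)$ has torsion-free cokernel.
\item Every group $H_n(X_b,X_a;\Z)$ is torsion-free.
\item The barcode of $H_n(X;\mathbb F)$ does not depend on $\mathbb F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f=H_n(X;\Z)$. By the universal coefficient theorem, $H_n(X;\mathbb F)\cong f\otimes\mathbb F$. This module decomposes by Theorem~\ref{thm:qtame}, and the multiplicity of $J$ in any decomposition is $\dim Q^J_a$. Theorem~\ref{thm:qtame} also shows that (1) and (2) are equivalent. The exact sequence
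\[
0\to\coker f(a\le b)\to H_n(X_b,X_a;\Z)\to H_{n-1}(X_a;\Z)
\]
shows that (2) and (3) are equivalent. Tensoring a decomposition with $\mathbb F$ shows that (1) implies (4).

Finally, suppose that $\coker f(a\le b)$ has $p$-torsion, and let $V=\im[a,b]$. Then $V$ is free of finite rank, and $V/pV\to f_b/pf_b$ is not injective. So $f(a\le b)$ has smaller rank over $\mathbb F_p$ than over $\mathbb Q$. These ranks count the intervals that contain both $a$ and $b$, so (4) fails.
\end{proof}

\appendix

\section{\textbf{A counterexample on long indexing sets}}\label{app}

We finish the proof of Theorem~\ref{thm:main} with a version of the classical inverse systems with zero limit \cite{HS}. We use the existence of a well-pruned Aronszajn tree \cite[Chapter II, \S5]{Kunen}. This is a tree $T$ of height $\omega_1$, with countable nonempty levels $T_\alpha$ and no uncountable chain, in which every node has an extension on every higher level.

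\begin{lemma}
If $I$ contains a strictly decreasing sequence $(t_\alpha)_{\alpha<\omega_1}$, then some $f:I\to\Mod$ has a countable adapted basis at every index but has no bar decomposition.
\end{lemma}

\begin{proof}
Let $f_x$ be the free module on $T_\alpha$, where $\alpha$ is least with $t_\alpha\le x$, and let $f_x=0$ if there is no such $\alpha$. The structure maps are induced by the surjections $T_\alpha\to T_\beta$, for $\beta\le\alpha$, that send a node to its ancestor. Every image into $f_x$ is $0$ or $f_x$.

Enumerate $T_\alpha$ as $z_0,z_1,\dots$. For $n\ge1$, choose $m(n)<n$ so that $z_{m(n)}$ shares as many ancestors with $z_n$ as possible, in the sense of inclusion. Then $z_0$ and the differences $z_n-z_{m(n)}$ form a basis. If $z_n$ is not the first node in its fiber over $T_\beta$, then $z_{m(n)}$ lies in the same fiber. So the differences for these $n$ span the kernel of the map to level $\beta$, and the basis is adapted.

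Suppose that $f$ has a bar decomposition. Since every map $f(t_\alpha\le t_0)$ is surjective, a bar that is nonzero at $t_0$ is nonzero at every $t_\alpha$. It therefore gives a compatible family of nonzero elements $v_\alpha\in f_{t_\alpha}$. The size of the support of $v_\alpha$ in $T_\alpha$ is finite and nondecreasing in $\alpha<\omega_1$, so it is eventually constant. From then on, the supports map bijectively onto one another. This produces an uncountable chain in $T$, a contradiction.
\end{proof}

By the equivalence in Theorem~\ref{thm:main}, the restriction of this module to any countable subset of $I$ has an interval decomposition. So on such an indexing set, decomposability cannot be decided by examining countably many indices at a time.

\end{document}
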